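\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title[The first Hilbert coefficient of parameter ideals]{An elementary proof of the vanishing conjecture for the first Hilbert coefficient of parameter ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos that an unmixed local ring is Cohen--Macaulay if $e_1(Q)\ge 0$ for a parameter ideal $Q$. The theorem is reduced to a count of polynomials over the residue field. No induction on the dimension, superficial elements, canonical modules or local cohomology are used.
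\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a parameter ideal in a Noetherian local ring $(A,\m)$ of dimension $d>0$, and write $\ell$ for length over $A$. The Hilbert coefficients $e_i(Q)$ are the integers determined by
$$\ell(A/Q^{n+1})=\sum_{i=0}^d(-1)^ie_i(Q)\binom{n+d-i}{d-i}\qquad (n\gg0).$$
The ring $A$ is called \emph{unmixed} when all associated primes of its completion $\widehat A$ have dimension $d$. A Cohen--Macaulay ring is unmixed and has $e_1(Q)=0$. In 2008 Vasconcelos predicted the converse.

\begin{conj}[\cite{V}]\label{conj}
If $A$ is unmixed and some parameter ideal $Q$ has $e_1(Q)=0$, then $A$ is Cohen--Macaulay.
\end{conj}

Ghezzi, Hong and Vasconcelos \cite{GhHV} treated domains that are quotients of Cohen--Macaulay rings. Mandal, Singh and Verma \cite{MSV} showed that $e_1(Q)$ is never positive. The full conjecture is a theorem of Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos \cite[Theorem 2.1]{G1}, which Section 2 proves anew.

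\medskip

\noindent{\bf Theorem 2.1.} For a parameter ideal $Q$ in a Noetherian local ring $A$ of positive dimension, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $A$ is Cohen--Macaulay;
\item[(b)] $A$ is unmixed and $e_1(Q)=0$;
\item[(c)] $A$ is unmixed and $e_1(Q)\ge0$.
\end{enumerate}

\medskip

The earlier proofs known to us follow a common plan. They enlarge the residue field, cut by a superficial element, repair the resulting loss of unmixedness, and induct on $d$. They then lift the conclusion through local cohomology, using the finite generation of $\mathrm H^1_\m(A)$. In \cite{G1} the required facts come from work of Goto and Nakamura \cite{GNa} on rings with a canonical module, and the generalization by Saloni \cite{Sa} takes the same route. The alternative proof in \cite{G2} and its version for modules in \cite{G3} derive these facts from Cohen's structure theorem and an embedding into a free module over a Gorenstein ring.

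Our proof needs none of these tools, and it treats all dimensions and all residue fields $k$ at once. One localization of the extended Rees algebra cuts $A$ into $e_0(Q)$ sequences of vector spaces of rational functions over $k$. The $n$th space of each sequence contains the forms of degree $n$. A single additional function forces $e_1(Q)<0$, by unique factorization. If there is no additional function and $A$ is unmixed, then $\ell(A/Q)=e_0(Q)$.

The filtration $\{F_n\}$ that we refine has been studied before. Under suitable hypotheses its terms are Shah's first coefficient ideals \cite{Sh} of the powers of $Q$. Heinzer, Johnston, Lantz and Shah \cite{HJLS} described these ideals as contractions from one-dimensional local rings on the blowup, and Ciuperc\u a \cite{C} related them to the $S_2$-ification of the Rees algebra. We use the idea of contracting, but no result from these papers. Step 3 below is the classical successive approximation argument behind Chevalley's lemma.

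Section 3 records what the same argument gives for rings that are not unmixed, and for modules.

Throughout, $k=A/\m$ and $S=k[X_1,\dots,X_d]$, and $K$ is the fraction field of $S$. We write $S_n$ for the space of forms of degree $n$, which is zero for $n<0$, and $\overline f$ for the image in $S$ of $f\in A[X_1,\dots,X_d]$.

\section{The vanishing conjecture}

This section is devoted to the proof of the following theorem.

\begin{thm}[\cite{G1}]\label{main}
For a parameter ideal $Q$ in a Noetherian local ring $A$ of dimension $d>0$, these conditions are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $A$ is Cohen--Macaulay;
\item[{\rm(b)}] $A$ is unmixed and $e_1(Q)=0$;
\item[{\rm(c)}] $A$ is unmixed and $e_1(Q)\ge0$.
\end{enumerate}
\end{thm}

We rely on three textbook facts.

\begin{prop}[{\cite[Theorems 14.5, 8.10, 17.11]{M}}]\label{facts}
Let $(A,\m)$ be a Noetherian local ring and let $Q=(a_1,\dots,a_d)$ be a parameter ideal.
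\begin{enumerate}
\item[{\rm(a)}] If $f\in A[X_1,\dots,X_d]$ is a form with $f(a_1,\dots,a_d)=0$, then $\overline f=0$. Equivalently, $X_j\mapsto a_j$ induces an isomorphism $S\cong\bigoplus_{n\ge0}Q^n/\m Q^n$.
\item[{\rm(b)}] $\bigcap_n\m^n=0$, and every ideal of $A$ is closed in the $\m$-adic topology.
\item[{\rm(c)}] $A$ is Cohen--Macaulay if and only if $\ell(A/Q)=e_0(Q)$.
\end{enumerate}
\end{prop}

The count of polynomials is as follows.

\begin{lem}\label{count}
Let $V_0,V_1,\dots$ be finite-dimensional $k$-subspaces of $K$ such that $1\in V_0$ and $S_mV_n\subseteq V_{m+n}$ for all $m,n\ge0$. Then $S_n\subseteq V_n$ for all $n$. If $V_s\ne S_s$ for some $s$, then
$$\sum_{j=0}^n\dim_kV_j\ \ge\ \binom{n+d}{d}+\binom{n-s+d-1}{d-1}\qquad\text{for all } n\ge s.$$
\end{lem}

\begin{proof}
The first assertion is clear. Take $\varphi\in V_s\setminus S_s$ and $m\ge0$. We claim that
$$\dim_k(\varphi S_m\cap S_{s+m})\le\dim_kS_{m-1}.$$
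If the intersection is nonzero, then $\varphi=f/g$ for coprime forms $f,g$ with $\deg f-\deg g=s$, and $\deg g\ge1$ because $\varphi\notin S_s$. Any $h\in S_m$ with $\varphi h\in S$ lies in $gS_{m-\deg g}$, and the claim follows. Since $V_{s+m}\supseteq S_{s+m}+\varphi S_m$, we obtain
$$\dim_kV_{s+m}-\dim_kS_{s+m}\ \ge\ \dim_kS_m-\dim_kS_{m-1}.$$
Summing over $0\le m\le n-s$ gives $\sum_{j\le n}\dim_kV_j\ge\sum_{j\le n}\dim_kS_j+\dim_kS_{n-s}$, which is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $A$ is Cohen--Macaulay, then so is $\widehat A$, and hence $A$ is unmixed. Also $Q$ is generated by a regular sequence, so $\ell(A/Q^{n+1})=\ell(A/Q)\binom{n+d}{d}$ and $e_1(Q)=0$. Thus (a) implies (b), which implies (c).

Assume (c). Completion affects neither (c) nor (a), so let $A$ be complete. Put $e=e_0(Q)$ and $Q=(a_1,\dots,a_d)$. We shall show that $\ell(A/Q)=e$.

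\medskip

\noindent\emph{Step 1: a local ring with residue field $K$.}
Let $R=A[Qt,t^{-1}]$, and put $u=t^{-1}$ and $x_j=a_jt$, so that $a_j=ux_j$. Then $G=R/uR=\bigoplus_{n\ge0}Q^n/Q^{n+1}$. For $P=\m R+uR$, Proposition \ref{facts}(a) gives $R/P=S$, with $x_j\mapsto X_j$. Hence $D=R_P$ is a Noetherian local ring with residue field $K$, and $u$ is a nonzerodivisor in its maximal ideal.

Choose a composition series $A=I_0\supset I_1\supset\dots\supset I_r=Q$. Each factor $I_jG/I_{j+1}G$ of the resulting filtration of $G$ is killed by $\m$ and generated in degree $0$ by the class of one element of $A$. It is therefore isomorphic to $S/J_j$ for a homogeneous ideal $J_j$. As $n\to\infty$, the ratio $\ell(G_n)/\dim_kS_n$ tends to $e$, while $\dim_k(S/J_j)_n/\dim_kS_n$ tends to $0$ if $J_j\neq0$. So exactly $e$ of the ideals $J_j$ are zero. Localization at $P$ turns the corresponding factors into $K$ and kills the others. This yields ideals
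$$D=D_0\supset D_1\supset\dots\supset D_e=uD$$
such that each $D_i/D_{i+1}$ is isomorphic to $K$ and is generated by the image of an element $y_i\in A$. Let $\pi_i\colon D_i\to K$ be the $D$-linear map with kernel $D_{i+1}$ and $\pi_i(y_i)=1$.

\medskip

\noindent\emph{Step 2: the count.}
For $n\ge0$ and $0\le i\le e$, let $F_{n,i}$ be the preimage in $A$ of $u^nD_i$, and put $F_n=F_{n,0}$. Then $F_0=A$, $F_{n,e}=F_{n+1}$ and $Q^n\subseteq F_n$. For $i<e$, the $A$-linear map
$$\pi_{n,i}\colon F_{n,i}\to K,\qquad z\mapsto\pi_i(z/u^n),$$
has kernel $F_{n,i+1}$. Its image $V_{n,i}\cong F_{n,i}/F_{n,i+1}$ is a finite-dimensional $k$-subspace of $K$, and
\begin{equation}\label{sum}
\ell(A/Q^{n+1})\ \ge\ \ell(A/F_{n+1})=\sum_{i=0}^{e-1}\sum_{j=0}^n\dim_kV_{j,i}.
\end{equation}
A form $f$ of degree $m$ over $A$ satisfies $f(a)=u^mf(x)$, whence
\begin{equation}\label{mult}
\pi_{m+n,i}(f(a)z)=\overline f\cdot\pi_{n,i}(z)\qquad\text{for } z\in F_{n,i}.
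\end{equation}
Since $\pi_{0,i}(y_i)=1$, Lemma \ref{count} applies to each of the $e$ sequences $V_{0,i},V_{1,i},\dots$. If $V_{s,i}\ne S_s$ for some $s$ and $i$, then (\ref{sum}) gives
\begin{equation}\label{excess}
\ell(A/Q^{n+1})\ \ge\ e\binom{n+d}{d}+\binom{n-s+d-1}{d-1}\qquad\text{for all } n\ge s.
\end{equation}
This forces $e_1(Q)\le-1$, contrary to (c).

Therefore $V_{n,i}=S_n$ for all $n$ and $i$. By (\ref{mult}) we also have $\pi_{n,i}(Q^ny_i)=S_n$, so $F_{n,i}=Q^ny_i+F_{n,i+1}$. Letting $i$ run from $0$ to $e-1$, we conclude that
\begin{equation}\label{gen}
\ell(A/F_1)=e\qquad\text{and}\qquad F_n=Q^n+F_{n+1}\quad\text{for all } n\ge0.
\end{equation}

\medskip

\noindent\emph{Step 3: completeness.}
Let $N$ be the kernel of $A\to D$. By Proposition \ref{facts}(b), applied to $D$, we have $\bigcap_nF_n=N$. Given $z\in F_1$, use (\ref{gen}) to choose successively $q_n\in Q^n$ with $z-(q_1+\dots+q_n)\in F_{n+1}$. The series $\sum_{n\ge1} q_n$ converges to some $q\in Q$, and $z-q\in F_{n+1}+Q^{n+1}=F_{n+1}$ for every $n$. Hence $z-q\in N$, and so $F_1=Q+N$.

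\medskip

\noindent\emph{Step 4: unmixedness.}
Suppose that $0\ne z\in N$. Then $z$ is killed by an element of $R\setminus P$, and hence by a homogeneous one. Elements of negative degree lie in $uR$, so this element is $f(x)=f(a)t^m$ for a form $f$ of degree $m\ge0$ with $\overline f\ne0$. Thus $f(a)z=0$, and $f(a)\in\p$ for some $\p\in\Ass A$. Since $\dim A/\p=d$, the elements $a_1,\dots,a_d$ are a system of parameters of $A/\p$. This contradicts Proposition \ref{facts}(a) for $A/\p$.

So $N=0$ and $F_1=Q$. Now (\ref{gen}) gives $\ell(A/Q)=e$, and $A$ is Cohen--Macaulay by Proposition \ref{facts}(c).
\end{proof}

The two planes meeting in a point show how an additional rational function arises.

\begin{ex}
Let $A=k[[\alpha,\beta,\gamma,\delta]]/((\alpha,\beta)\cap(\gamma,\delta))$, with $a_1=\alpha+\gamma$ and $a_2=\beta+\delta$. Here $e=2$, and the series $A\supset\m\supset Q+(\alpha)\supset Q$ gives $y_0=1$ and $y_1=\alpha$. The relation $a_1\beta=a_2\alpha$ shows that $\pi_{0,1}(\beta)=X_2/X_1$. So (\ref{excess}) holds with $s=0$ and reads $\ell(A/Q^{n+1})\ge2\binom{n+2}{2}+n+1$. This is an equality, because over $B=k[[a_1,a_2]]$ the ring $A$ is isomorphic to the direct sum of $B$ and its maximal ideal.
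\end{ex}

\section{Vasconcelos rings}

Unmixedness entered only in Step 4, so the other steps say something about every local ring. They first recover the inequality $e_1(Q)\le0$ of \cite{MSV}, in the sharper form found in \cite{HH}.

\begin{cor}[\cite{MSV,HH}]
If $Q$ is a parameter ideal in a Noetherian local ring $A$ of dimension $d>0$, then $\ell(A/Q^{n+1})\ge e_0(Q)\binom{n+d}{d}$ for all $n\ge0$. In particular $e_1(Q)\le0$.
\end{cor}

\begin{proof}
No hypothesis on $A$ or $e_1(Q)$ was needed for (\ref{sum}) or for the inclusions $S_j\subseteq V_{j,i}$.
\end{proof}

In \cite{G1}, a local ring of positive dimension that has a parameter ideal with $e_1(Q)=0$ is named a \emph{Vasconcelos ring}. The description of these rings given there also follows directly.

\begin{cor}[{\cite[Section 3]{G1}}]
Let $Q$ be a parameter ideal in a Noetherian local ring $A$ of dimension $d\ge2$. Then $e_1(Q)=0$ if and only if $\widehat A$ has an ideal $N$, of dimension at most $d-2$ as a module, such that $\widehat A/N$ is Cohen--Macaulay of dimension $d$.
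\end{cor}

\begin{proof}
Let $A$ be complete. For an ideal $N$ and $C=A/N$ we have
$$\ell(A/Q^{n+1})-\ell(C/Q^{n+1}C)=\ell(N/(N\cap Q^{n+1})).$$
By the Artin--Rees lemma, the right side is eventually a polynomial of degree $\dim N$, or zero if $N=0$. Hence, if $N$ is as in the statement, then $e_1(Q)=e_1(QC)=0$.

Conversely, suppose that $e_1(Q)=0$, and take $N$ as in Step 3. The approximation in that step, started at $F_{n+1}$, gives $F_{n+1}=Q^{n+1}+N$. By Step 2, $\ell(C/Q^{n+1}C)=e_0(Q)\binom{n+d}{d}$ for all $n\ge0$. So $C$ has dimension $d$ and is Cohen--Macaulay by Proposition \ref{facts}(c). The displayed equality then gives $\dim N\le d-2$.
\end{proof}

\begin{rem}
The proof also covers the version of Theorem \ref{main} for a finitely generated module $M$ of dimension $d>0$, due to \cite[Theorem 3.1]{G3}. Pass to $A/\operatorname{ann}M$ and use a composition series of $M/QM$. The $D_i$ become submodules of $(\bigoplus_{n\in\mathbb Z}Q^nMt^n)_P$, where $Q^nM=M$ for $n\le0$, and the $y_i$ and $F_{n,i}$ lie in $M$. With parts (b) and (c) of Proposition \ref{facts} in their usual form for modules, the four steps are unchanged.
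\end{rem}

\end{document}
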